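\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}_q}
\newcommand{\Bes}{B_{\infty,\infty}^{\alpha}}

\begin{document}
\title{A short proof of Badr's Gagliardo-Nirenberg inequality on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of Badr's symmetrization inequality on doubling
manifolds with a Poincar\'e inequality, with no interpolation of Sobolev spaces.
We also show that its pseudo-Poincar\'e and decay hypotheses can be removed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Extending an inequality of Cohen-Meyer-Oru \cite{CMO} and
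Cohen-DeVore-Petrushev-Xu \cite{CDPX}, Ledoux \cite{Le} showed that functions in
$W_p^1(\mathbb{R}^n)$ satisfy
\begin{equation}\label{led}
\|f\|_l\leq C\|\,|\nabla f|\,\|_p^{\theta}\,
\|f\|_{B_{\infty,\infty}^{\theta/(\theta-1)}}^{1-\theta},
\qquad 1\leq p<l<\infty,\quad \theta=\frac pl .
\end{equation}
Mart\'in-Milman \cite{MM} found a pointwise counterpart of \eqref{led} for
decreasing rearrangements. Badr \cite[Theorem 1.1]{B} carried it over to complete
non-compact Riemannian manifolds with the doubling property $(D)$, a Poincar\'e
inequality $(P_q)$, and two pseudo-Poincar\'e inequalities $(P'_q)$ and
$(P'_\infty)$ for the heat semigroup $P_t$ (see Section 2 for the definitions).
Our purpose is to give a short proof of her theorem.

Fix $1\leq q<\infty$. Let
$f^*(s)=\inf\{\lambda\geq0:\mu(\{|f|>\lambda\})\leq s\}$ and
$f^{**}(s)=\frac1s\int_0^sf^*(\tau)\,d\tau$. We put
$$
N_s(f)=\bigl((|f|^q)^{**}(s)\bigr)^{\frac1q},\qquad N_s(\nabla f)=N_s(|\nabla f|).
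$$
Thus $N_s(f)$ is the quantity written $|f|^{q**\frac1q}(s)$ in \cite{B}. Let $\W$
be the class of functions $f$ such that $f$ and $|\nabla f|$ lie in
$L_q+L_\infty$. It contains $W_q^1+W_\infty^1$.

\begin{thm}\label{main}
Suppose that $(D)$, $(P_q)$ and $(P'_\infty)$ hold on a complete Riemannian
manifold $M$, and let $\alpha<0$. There is a constant $C$ such that, for all
$f\in\W\cap\Bes$ and all $s>0$,
\begin{equation}\label{sym}
N_s(f)\leq C\,N_s(\nabla f)^{\frac{|\alpha|}{1+|\alpha|}}\,
\|f\|_{\Bes}^{\frac1{1+|\alpha|}}.
\end{equation}
\end{thm}

This contains \cite[Theorem 1.1]{B}, where it is assumed in addition that $(P'_q)$
holds and that $f^*(\infty)=|\nabla f|^*(\infty)=0$. We also recover
\cite[Theorem 1.2]{B}:

\begin{cor}\label{cor}
On a manifold as in Theorem \ref{main}, inequality \eqref{led} is valid for
$q\leq p<l<\infty$ and $f\in W_p^1\cap B_{\infty,\infty}^{\theta/(\theta-1)}$.
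\end{cor}

A variant of the argument removes the remaining assumption on the semigroup.

\begin{thm}\label{free}
Theorem \ref{main} and Corollary \ref{cor} hold under $(D)$ and $(P_q)$ alone.
\end{thm}

Let us compare our proof with the earlier ones. Both \cite{MM} and \cite{B} derive
\eqref{sym} from
\begin{equation}\label{old}
N_s(f-P_tf)\leq C\sqrt t\,N_s(\nabla f),
\end{equation}
and obtain \eqref{old} from the $K$-functional of a couple of Sobolev spaces. On a
manifold, this functional is computed in \cite{B2} by a Calder\'on-Zygmund
decomposition of Sobolev functions, which requires the maximal theorem, a Whitney
covering and a partition of unity. An approximation argument in three stages
\cite[Theorem 4.2]{B} is then needed to apply the result. Badr-Bernicot \cite{BB}
developed other decompositions of this kind, and in \cite[Section 4.3]{BB} they
return to \eqref{led} in order to avoid assuming the global pseudo-Poincar\'e
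inequalities. The work closest to ours in spirit is that of Kolyada-P\'erez
L\'azaro \cite[Lemma 3.4]{KP}, who prove \eqref{old} directly in $\mathbb{R}^n$ for
$q=1$. They use translations and the explicit Gaussian kernel, neither of which is
available here.

We do not prove \eqref{old} at all. The weaker estimate
\begin{equation}\label{add}
N_s(f)\leq C\,N_s(P_tf)+C\sqrt t\,N_s(\nabla f),\qquad f\in\W,\quad s,t>0,
\end{equation}
is enough, and in proving it we can afford an error $\frac12N_s(f)$. Testing
$(P'_\infty)$ on a distance function shows that the heat kernel has mass at most
$\frac14$ beyond distance $C\sqrt t$, so this part of the kernel produces only such
an error. At shorter distances the Poincar\'e inequality controls $f(x)-f(y)$.
No $K$-functional, maximal function, covering or pointwise heat kernel bound enters
the argument.

The two lemmas in the proof are classical in substance. Lemma \ref{schur} is the
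Hardy-Littlewood-P\'olya majorization property of doubly substochastic kernels (see
\cite{BS}). Lemma \ref{tele} is the telescoping argument of Haj\l asz-Koskela
\cite[Theorem 3.2]{HK}, except that we keep the sum of averages instead of bounding
it by a maximal function. The case $p=q$ of Corollary \ref{cor} uses Ledoux's
truncation argument \cite{Le}. Concerning Theorem \ref{free}, it was observed in
\cite[Section 3]{B} that $(D)$ and $(P_2)$ imply $(P'_\infty)$ through Gaussian
bounds. Our argument does not use these bounds and works for every $q$.

Section 2 fixes the definitions, and Section 3 deduces Corollary \ref{cor} from
\eqref{sym} and \eqref{add}. These two inequalities are proved in Section 4, which
depends only on Section 2. Theorem \ref{free} is proved in Section 5.

\section{Preliminaries}

Throughout, $M$ is a complete connected Riemannian manifold with distance $d$,
measure $\mu$ and open balls $B(x,r)$. Functions are real valued. Constants depend
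only on the exponents and on the constants in the hypotheses. We write $f_B$ for
the mean of $f$ on a ball $B$, and $A_rf(x)=f_{B(x,r)}$. By Lebesgue's
differentiation theorem, $A_rf\to f$ almost everywhere as $r\to0$ when $f$ is
locally integrable.

\subsection{The heat semigroup and Besov spaces}
We have $P_tf(x)=\int p_t(x,y)f(y)\,d\mu(y)$, where
$$
p_t(x,y)=p_t(y,x)\geq0,\qquad \int p_t(x,y)\,d\mu(y)\leq1.
$$
The operator $P_t$ is a contraction of every $L_p$, and $P_tf$ is continuous when
$f$ is bounded. These facts hold on every manifold \cite[Chapter 7]{Gr}. For
$\alpha<0$, we write $f\in\Bes$ when
$$
\|f\|_{\Bes}:=\sup_{t>0}t^{-\frac\alpha2}\|P_tf\|_\infty<\infty.
$$

\subsection{Sobolev spaces}
Gradients are taken in the sense of distributions. For $p<\infty$, the space
$W_p^1$ consists of the functions with $f,|\nabla f|\in L_p$, while $W_\infty^1$
consists of the bounded Lipschitz functions. Note that $W_p^1\subset\W$ for
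$q\leq p\leq\infty$.

\subsection{Doubling property and Poincar\'e inequalities}
\begin{dfn}
The conditions named in the introduction are the following:
\begin{align}
\mu(B(x,2r))&\leq C_d\,\mu(B(x,r)),\tag{$D$}\\
\int_{B(x,r)}|f-f_{B(x,r)}|^q\,d\mu&\leq Cr^q\int_{B(x,r)}|\nabla f|^q\,d\mu
&&(f\in C_0^\infty),\tag{$P_q$}\\
\|f-P_tf\|_q&\leq C\sqrt t\,\|\,|\nabla f|\,\|_q&&(f\in C_0^\infty),\tag{$P'_q$}\\
\|f-P_tf\|_\infty&\leq C_\infty\sqrt t\,\|\,|\nabla f|\,\|_\infty
&&(f\in W_\infty^1).\tag{$P'_\infty$}
\end{align}
Each is required for all $x\in M$ and $r,t>0$, with a fixed positive constant.
\end{dfn}

\begin{rem}
Inequality $(P_q)$ extends to every $f\in\W$. Since balls are relatively compact,
it suffices to multiply $f$ by a test function equal to $1$ on the ball and to
mollify in charts.
\end{rem}

\subsection{Rearrangements}
Given $s>0$, call a measurable function $w$ \emph{admissible} if
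$0\leq w\leq\frac1s$ and $\int w\,d\mu\leq1$. For measurable $v\geq0$,
\begin{equation}\label{dual}
v^{**}(s)=\sup_{w\text{ admissible}}\int vw\,d\mu .
\end{equation}
Indeed, as $\mu$ has no atoms, $v^{**}(s)$ is the supremum over the functions
$w=\frac1s\ind_E$ with $\mu(E)\leq s$ \cite[Chapter 2, Proposition 3.3]{BS}.
Conversely, if $\lambda=v^*(s)$ is finite and $w$ is admissible, then
$\int vw\,d\mu\leq\lambda+\frac1s\int(v-\lambda)_+\,d\mu=v^{**}(s)$.

Thus $N_s(f)$ is the supremum of the norms of $f$ in the spaces $L_q(w\,d\mu)$.
In particular $N_s(f)$ increases with $|f|$, the triangle inequality holds for $N_s$
(also for series), and
\begin{equation}\label{triv}
N_s(f)\leq\|f\|_\infty,\qquad N_s(f)\leq s^{-\frac1q}\|f\|_q .
\end{equation}
Hence $N_s$ is finite on $L_q+L_\infty$.

\section{Ledoux's inequality}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\alpha=\frac p{p-l}$, so that $\frac{|\alpha|}{1+|\alpha|}=\frac pl$. By
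homogeneity we may suppose $\|f\|_{\Bes}\leq1$, and we must show that
$\|f\|_l^l\leq C\|\,|\nabla f|\,\|_p^p$. By \eqref{sym},
\begin{equation}\label{power}
f^*(s)^l\leq N_s(f)^l\leq CN_s(\nabla f)^p .
\end{equation}
If $p>q$, we integrate in $s$ and conclude by Hardy's inequality
$\|v^{**}\|_{p/q}\leq C\|v\|_{p/q}$, with $v=|\nabla f|^q$.

If $p=q$, we truncate as in \cite{Le}. Let $L\geq2$, and let $\lambda>0$ be such
that $s=\mu(\{|f|>\lambda\})$ is positive. Put
$$
u=\operatorname{sgn}(f)\bigl(\min(|f|,L\lambda)-\lambda/L\bigr)_+,
\qquad t^{\frac\alpha2}=\lambda/L .
$$
Then $N_s(u)\geq\lambda/2$ and $|f-u|\leq\lambda/L+|f|\ind_{\{|f|>L\lambda\}}$, so
that $|P_tu|\leq2\lambda/L+P_t(|f|\ind_{\{|f|>L\lambda\}})$. Apply \eqref{add} to
$u$ and use \eqref{triv}. For all large $L$ the term $2\lambda/L$ is absorbed, and
$$
\lambda^q\mu(\{|f|>\lambda\})\leq C\int_{\{|f|>L\lambda\}}|f|^q\,d\mu
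+C\Bigl(\frac\lambda L\Bigr)^{q-l}\int_{\{\lambda/L<|f|<L\lambda\}}|\nabla f|^q\,d\mu
$$
with $C$ independent of $L$. This is trivially true when $s=0$ as well. Multiply by
$\lambda^{l-q-1}$ and integrate over $0<\lambda<\Lambda$. The quantity
$J=\int\min(|f|,\Lambda)^l\,d\mu$, which is finite since $f\in L_q$, then satisfies
$$
J\leq CL^{q-l}J+C\Lambda^{l-q}\int_{\{|f|>\Lambda\}}|f|^q\,d\mu
+CL^{l-q}\log L\,\|\,|\nabla f|\,\|_q^q .
$$
Let $m=\mu(\{|f|>\Lambda\})$. The middle term vanishes if $m=0$. Otherwise
$\Lambda\leq N_m(f)$, so this term is at most
$CmN_m(f)^l\leq C\|\,|\nabla f|\,\|_q^q$, by \eqref{power} and \eqref{triv}. Fix
$L$ so large that $CL^{q-l}\leq\frac12$, and let $\Lambda\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $s>0$ and write $N=N_s$.

\begin{lem}\label{schur}
Let $Kv(x)=\int k(x,y)v(y)\,d\mu(y)$, where $k\geq0$ and, for some $a>0$,
$$
\sup_x\int k(x,y)\,d\mu(y)\leq a,\qquad \sup_y\int k(x,y)\,d\mu(x)\leq a .
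$$
Then $(Kv)^{**}(s)\leq a\,v^{**}(s)$ and $N(Kv)\leq a\,N(v)$ for all measurable
$v\geq0$.
\end{lem}

\begin{proof}
We may take $a=1$. If $w$ is admissible, so is
$K^{\top}w(y)=\int k(x,y)w(x)\,d\mu(x)$. Since
$\int(Kv)w\,d\mu=\int v\,K^{\top}w\,d\mu$, the first claim follows from
\eqref{dual}. It implies the second, because $(Kv)^q\leq K(v^q)$ by H\"older's
inequality.
\end{proof}

The lemma applies to $P_t$ with $a=1$. Under $(D)$ it applies to $A_r$ with
$a=C_d$, since $\mu(B(y,r))\leq C_d\,\mu(B(x,r))$ when $d(x,y)<r$.

\begin{lem}\label{tele}
Assume $(D)$ and $(P_q)$. For $f\in\W$ and $r>0$ there is a function $h\geq0$ with
$N(h)\leq CrN(\nabla f)$ such that, for $x,y$ outside a null set,
$$
|f(x)-f(y)|\leq h(x)+h(y)\qquad\text{whenever }d(x,y)<r .
$$
\end{lem}

\begin{proof}
Put $g_\rho=(A_\rho(|\nabla f|^q))^{1/q}$. By Lemma \ref{schur},
$N(g_\rho)\leq C_d^{1/q}N(\nabla f)$ for all $\rho>0$. If $d(x,y)<\rho$, then
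$B(y,\rho)\subset B(x,2\rho)\subset B(y,4\rho)$. So $(D)$, H\"older's inequality
and $(P_q)$ give
\begin{equation}\label{step}
|A_\rho f(y)-A_{2\rho}f(x)|
\leq\frac{C_d^2}{\mu(B(x,2\rho))}\int_{B(x,2\rho)}|f-f_{B(x,2\rho)}|\,d\mu
\leq C_1\rho\,g_{2\rho}(x).
\end{equation}
Let $r_j=2^{-j}r$ and $h=2C_1\sum_{j\geq0}r_j\,g_{2r_j}$. Then
$N(h)\leq CrN(\nabla f)$ by the triangle inequality. Summing \eqref{step} with
$y=x$ and $\rho=r_j$, over $j\geq0$ or over $j\geq1$, we find that
$|f-A_{2r}f|\leq h/2$ and $|f-A_rf|\leq h/2$ almost everywhere. Finally, if
$d(x,y)<r$, then \eqref{step} with $\rho=r$ gives
$|A_rf(y)-A_{2r}f(x)|\leq h(x)/2$. Adding these three estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in\W$, $t>0$ and $r=4C_\infty\sqrt t$. For $u\in W^1_\infty$ the function
$u-P_tu$ is continuous, so $(P'_\infty)$ bounds it at every point. The choice $u=1$
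gives $P_t1=1$. The choice $u=\min(d(x,\cdot),r)$, which is $1$-Lipschitz and
vanishes at $x$, gives
\begin{equation}\label{tail}
\int_{\{y:\,d(x,y)\geq r\}}p_t(x,y)\,d\mu(y)\leq\frac{P_tu(x)}r
\leq\frac{C_\infty\sqrt t}r=\frac14\qquad(x\in M).
\end{equation}
Let $T$ be the operator with kernel $p_t(x,y)\ind_{\{d(x,y)\geq r\}}$. This kernel
is symmetric, so Lemma \ref{schur} applies to $T$ with $a=\frac14$.

Take $h$ from Lemma \ref{tele}. Bound $|f(x)-f(y)|$ by $h(x)+h(y)$ when
$d(x,y)<r$, and by $|f(x)|+|f(y)|$ otherwise. Using $P_t1=1$ and \eqref{tail}, we
get for almost every $x$
\begin{align*}
|f(x)-P_tf(x)|&\leq\int p_t(x,y)\,|f(x)-f(y)|\,d\mu(y)\\
&\leq h(x)+P_th(x)+\tfrac14|f(x)|+T|f|(x).
\end{align*}
By Lemma \ref{schur},
$$
N(f)\leq N(P_tf)+2N(h)+\tfrac12N(f).
$$
Since $N(f)<\infty$, we obtain \eqref{add} in the form
$$
N(f)\leq2N(P_tf)+C\sqrt t\,N(\nabla f).
$$
If moreover $f\in\Bes$, then \eqref{triv} yields
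$$
N(f)\leq2t^{-\frac{|\alpha|}2}\|f\|_{\Bes}+C\sqrt t\,N(\nabla f)
\qquad\text{for all }t>0.
$$
Choosing $\sqrt t=\bigl(\|f\|_{\Bes}/N(\nabla f)\bigr)^{\frac1{1+|\alpha|}}$ gives
\eqref{sym}. If $\|f\|_{\Bes}=0$ or $N(\nabla f)=0$, let $t\to0$ or $t\to\infty$
respectively.
\end{proof}

\begin{rem}
The other two symmetrization inequalities of \cite{B} follow in the same way. With
$F=\sup_{t>0}t^{-\alpha/2}|P_tf|$ we have $N(P_tf)\leq t^{\alpha/2}N(F)$, so $N(F)$
may replace the Besov norm in \eqref{sym}; this is \cite[Theorem 5.1]{B}. Lemma
\ref{tele} also gives $|f|\leq|A_rf|+h+A_rh$, hence
$N(f)\leq\|A_rf\|_\infty+CrN(\nabla f)$. Optimizing in $r$ gives \eqref{sym} with the
Morrey norm $\sup_{r>0}r^{-\alpha}\|A_rf\|_\infty$; this is \cite[Theorem 1.6]{B}.
\end{rem}

\section{Proof of Theorem \ref{free}}

Without $(P'_\infty)$ we cannot use \eqref{tail}. Its substitute is the following
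estimate, valid on every complete manifold.

\begin{lem}\label{tent}
If $\varphi\geq0$ is Lipschitz and vanishes outside a ball $B$, then
$$
\|\varphi-P_t\varphi\|_1\leq2\sqrt t\,\mu(B)\,\|\,|\nabla\varphi|\,\|_\infty .
$$
\end{lem}

\begin{proof}
The function $\psi=\varphi-P_t\varphi$ has a non-negative integral, and
$\psi\leq0$ outside $B$. Hence
$\|\psi\|_1\leq2\int_B\psi_+\,d\mu\leq2\mu(B)^{1/2}\|\psi\|_2$. The spectral theorem
and the inequality $1-e^{-t\lambda}\leq\sqrt{t\lambda}$ give
$\|\psi\|_2\leq\sqrt t\,\|\,|\nabla\varphi|\,\|_2
\leq\sqrt t\,\mu(B)^{1/2}\|\,|\nabla\varphi|\,\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Both \eqref{sym} and Corollary \ref{cor} were deduced from \eqref{add}, so it is
enough to prove \eqref{add}. Fix $s,t>0$ and write $N=N_s$. For $r>0$, let $S$ be
the operator with kernel
$$
\sigma(x,y)=\frac{(r-d(x,y))_+}{V(x)},\qquad V(x)=\int(r-d(x,z))_+\,d\mu(z).
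$$
Then $S1=1$. The function $V$ is locally Lipschitz, with
$V(x)\geq\frac r2\mu(B(x,\frac r2))$ and $|\nabla V(x)|\leq\mu(B(x,2r))$. Thus
$\sigma$ is Lipschitz in each variable and vanishes for $d(x,y)\geq r$. For
$d(x,y)<r$, property $(D)$ bounds each of $\sigma$, $r|\nabla_x\sigma|$ and
$r|\nabla_y\sigma|$, wherever it exists, by
$$
\frac C{\mu(B(x,r))}\leq\frac{CC_d}{\mu(B(y,r))}.
$$
So Lemma \ref{schur} applies to $S$ with $a=C$, and Lemma \ref{tent} gives
\begin{equation}\label{small}
\|(I-P_t)\sigma(x,\cdot)\|_1+\|(I-P_t)\sigma(\cdot,y)\|_1\leq C\sqrt t/r
\qquad(x,y\in M).
\end{equation}
By Fubini's theorem and the symmetry of $p_t$, the operator $R=S(I-P_t)S$ has kernel
\begin{align*}
k(x,y)&=\int\sigma(x,z)\,\bigl[(I-P_t)\sigma(\cdot,y)\bigr](z)\,d\mu(z)\\
&=\int\bigl[(I-P_t)\sigma(x,\cdot)\bigr](z)\,\sigma(z,y)\,d\mu(z).
\end{align*}
Integrate $|k|$ in $x$ using the first expression, and in $y$ using the second. By
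\eqref{small}, both integrals are at most $C_2\sqrt t/r$, where $C_2$ depends only
on $C_d$. Choose $r=2C_2\sqrt t$. Lemma \ref{schur}, applied to $|k|$, gives
$N(Rf)\leq\frac12N(f)$ for $f\in\W$.

With $h$ from Lemma \ref{tele} we have $|f-Sf|\leq h+Sh$ almost everywhere, so
$N(f-Sf)\leq C\sqrt t\,N(\nabla f)$. The identity
$$
f=SP_tf+(I+S-SP_t)(f-Sf)+Rf
$$
and Lemma \ref{schur} now give
$$
N(f)\leq CN(P_tf)+C\sqrt t\,N(\nabla f)+\tfrac12N(f).
$$
Since $N(f)<\infty$, this proves \eqref{add}.
\end{proof}

\end{document}
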